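# Counting lattice points by a pointwise comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Nevo proved that a quantitative mean ergodic theorem on $G/\Gamma$ gives an error term for the number of lattice points in Hölder well-rounded sets. We give a half-page proof. If the count is wrong, the ergodic error of one indicator function dominates a multiple of that function pointwise, and the operator norm bounds the multiple. The same inequality gives the qualitative theorem and the uniformity over cosets and lattices. Separately, we show by example that the exponent is optimal under these hypotheses and that the constant printed in the original statement needs a small correction.

## 1. Statement and background

Let $G$ be a locally compact second countable group with Haar measure $m$, and let $\Gamma$ be a lattice of covolume $V$. In particular, $G$ is unimodular. Let $\mu$ be the invariant probability measure on $X=G/\Gamma$.

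A Borel set $S\subset G$ *injects* if $g\mapsto g\Gamma$ is injective on $S$. In that case
$$\mu(S\Gamma)=m(S)/V. \tag{1}$$
This is the only property of $\mu$ that we need.

For $D\subset G$ of finite positive measure, the *ergodic error* of a function $f$ on $X$ is
$$T_Df(z)=\frac1{m(D)}\int_D f(g^{-1}z)\,dm(g)-\int_X f\,d\mu .$$
We write $\|\cdot\|$ for the norm of $L^2(X,\mu)$.

Let $\mathcal O_\varepsilon$, $\varepsilon>0$, be symmetric Borel neighbourhoods of the identity, with $\mathcal O_\varepsilon\subset\mathcal O_{\varepsilon'}$ for $\varepsilon<\varepsilon'$. Let $B_t$, $t>0$, be bounded Borel sets of positive measure, and put
$$B_t^+(\varepsilon)=\mathcal O_\varepsilon B_t\mathcal O_\varepsilon,\qquad B_t^-(\varepsilon)=\bigcap_{u,v\in\mathcal O_\varepsilon}uB_tv .$$
By symmetry, $\mathcal O_\varepsilon B_t^-(\varepsilon)\mathcal O_\varepsilon\subset B_t$.

The hypotheses of Gorodnik and Nevo [GN] are that, for all $0<\varepsilon<\varepsilon_1$ and $t\ge t_1$:

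- **(H1)** *Hölder well-roundedness:* $m(B_t^+(\varepsilon))\le(1+c\varepsilon^a)\,m(B_t^-(\varepsilon))$.
- **(H2)** *Upper local dimension at most $\rho$:* $m(\mathcal O_\varepsilon)\ge m_0\varepsilon^\rho$.
- **(H3)** *Stable quantitative mean ergodic theorem:* $\|T_{B_t^\pm(\varepsilon)}f\|\le E(t)\|f\|$ for all $f\in L^2(X)$, where $0<E(t)\to0$.

Put $\theta=a/(a+\rho)$.

**Theorem 1 (error term).** *Assume (H1)–(H3). Fix $\varepsilon_0>0$ and $0<W\le V$. Let $x,y\in G$ be such that $\mathcal O_\varepsilon x$ and $\mathcal O_\varepsilon y$ inject for all $\varepsilon<\varepsilon_0$. Then for $t\ge t_0$,*
$$\left|\frac{|x\Gamma y^{-1}\cap B_t|}{m(B_t)}-\frac1V\right|\le 2\Big(\frac2{m_0}\Big)^{\theta}\Big(\frac cW\Big)^{1-\theta}E(t)^{\theta}. \tag{2}$$
*The threshold $t_0$ depends only on $a,c,\rho,m_0,\varepsilon_0,\varepsilon_1,t_1,W$ and the function $E$.*

**Theorem 2 (main term).** *Suppose that for every $\delta>0$ there is $\varepsilon>0$ with $m(B_t^+(\varepsilon))\le(1+\delta)m(B_t^-(\varepsilon))$ for all large $t$. Suppose also that $\|T_{B_t^\pm(\varepsilon)}f\|\to0$ for each $f\in L^2(X)$ and each $\varepsilon<\varepsilon_1$. Then for all $x,y\in G$,*
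$$|x\Gamma y^{-1}\cap B_t|/m(B_t)\to1/V .$$

### Relation to the original statements

All references to [GN] are to its arXiv version. Theorem 2 is Theorem 1.7 together with Corollary 1.8 of [GN].

Theorem 1 gives the main result of [GN], Theorem 1.9, and its extension to cosets, Corollary 1.11. It also gives the uniformity over finite index subgroups sharing a rate $E$ (Corollary 1.13), since passing to a subgroup preserves injectivity and increases $V$.

The constant needs a comment. Gorodnik and Nevo work with $\varepsilon_0$ such that $\mathcal O_{\varepsilon_0}^2$ injects. They state the bound $A\,E(t)^\theta$, where
$$A=(4/m_0)^\theta\,\big(c/m(\mathcal O_{\varepsilon_0})\big)^{1-\theta}.$$
The last step of their proof adds two terms, each equal to $A\,E(t)^\theta$, so the constant they prove is $2A$. Our results compare as follows.

- By (1), we may take $W=m(\mathcal O_{\varepsilon_0})$. The constant in (2) is then $2^{1-\theta}A$, which is less than $2A$.
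- If $V\ge2m(\mathcal O_{\varepsilon_0})$, we may take $W=2m(\mathcal O_{\varepsilon_0})$, and the constant is exactly $A$. This covers open Riemannian balls in every noncompact connected Lie group (Proposition 4).
- In full generality, the bound with constant $A$ is false (Proposition 5).

### Previous proofs

I know of two arguments. Both start from a periodised bump function $\phi(g\Gamma)=\sum_\gamma\chi(g\gamma)$.

*The exceptional-set argument* is that of [GN, §2]. Versions of it appear in [GN1], [NS, §3.2] and [DL]. It sandwiches the count between two integrals of $\phi$ and computes $\|\phi\|$. It then introduces a threshold and uses Chebyshev's inequality to bound the set where the ergodic error exceeds it. Finally it tunes the threshold so that some point near the base point avoids this set, and evaluates there.

*The bilinear argument* goes back to Margulis [M], Duke–Rudnick–Sarnak [DRS] and Eskin–McMullen [EM]. See [Go, §3] for an exposition, and [Di, §4.4] for a recent version using operator norms. It integrates the two-variable counting function against $\phi\otimes\phi$ and unfolds the double integral in two ways. One unfolding compares it with the count, and the other identifies it with an averaged matrix coefficient. Cauchy–Schwarz and the value of $\|\phi\|$ then give the error term. This is the simplest earlier proof that I know.

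### What is new

We compare the ergodic error of an indicator function with *the indicator itself*. For $x=y$ the comparison reads $|Tf|\ge d\,f$, where $d$ is a multiple of the counting error. It follows at once that $d\le\|T\|$.

This step replaces the whole analytic part of both earlier proofs. There is no threshold, exceptional set or choice of a good point. There is no two-variable kernel, unfolding or inner product. No norm is computed, because $\|f\|$ cancels. One inequality then yields all five general counting statements of [GN]. Propositions 4 and 5 also appear to be new.

The ingredients are classical. The geometric step is Gauss's count of tiles. It has the same content as [GN, Lemma 2.1], and it is proved from scratch below. Bounding an operator from below by a pointwise inequality is the Collatz–Wielandt principle of Perron–Frobenius theory. A related pointwise bound is used in [EMV, §12] to obtain upper bounds for lattice point counts.

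As in [GN, Theorem 1.9], (H3) is a hypothesis. We do not revisit its verification for particular groups.

## 2. The proof

**Proposition 3.** *Let $U$ be a symmetric Borel neighbourhood of the identity such that $Ux$ and $Uy$ inject, and let $f$ be the indicator function of $Uy\Gamma\subset X$. Let $0\le\delta\le1$, and let $B,B^+,B^-$ be sets of finite positive measure with*
$$UB^-U\subset B,\qquad UBU\subset B^+,\qquad m(B^+)\le(1+\delta)\,m(B^-).$$
*If $\|T_{B^\pm}f\|\le E\|f\|$ for both signs, then $N=|x\Gamma y^{-1}\cap B|$ satisfies*
$$\left|\frac N{m(B)}-\frac1V\right|\le\frac\delta V+\frac{2E}{m(U)}. \tag{3}$$

*Proof.* Fix $u\in U$. We have $f(g^{-1}ux\Gamma)=1$ exactly when $g$ lies in one of the *tiles*
$$u\lambda U,\qquad\lambda\in x\Gamma y^{-1}.$$
Each tile has measure $m(U)$. The tiles are disjoint: if $\lambda v^{-1}=\lambda'w^{-1}$ with $v,w\in U$, then $vy\Gamma=wy\Gamma$, so $v=w$ and $\lambda=\lambda'$.

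A tile lies inside $B^+$ if $\lambda\in B$, and it misses $B^-$ if $\lambda\notin B$. So the tiles occupy measure at least $Nm(U)$ in $B^+$, and at most $Nm(U)$ in $B^-$. Since $\int f\,d\mu=m(U)/V$ by (1), this says that
$$\pm T_{B^\pm}f\ \ge\ d_\pm:=\pm\, m(U)\left(\frac N{m(B^\pm)}-\frac1V\right)\qquad\text{everywhere on }Ux\Gamma .$$
Thus $|T_{B^\pm}f|\ge d_\pm\mathbf 1_{Ux\Gamma}$ on $X$. The sets $Ux\Gamma$ and $Uy\Gamma$ have the same positive measure, so $\mathbf 1_{Ux\Gamma}$ has the same norm as $f$. Hence $d_\pm\le E$.

Finally, $m(B^+)\le(1+\delta)m(B)$ and $m(B^-)\ge(1-\delta)m(B)$. So $d_\pm\le E$ gives
$$(1-\delta)\left(\frac1V-\frac E{m(U)}\right)\le\frac N{m(B)}\le(1+\delta)\left(\frac1V+\frac E{m(U)}\right),$$
which implies (3). ∎

*Proof of Theorem 1.* Put $\varepsilon=\big(2WE(t)/(cm_0)\big)^{1/(a+\rho)}$. Choose $t_0\ge t_1$ so that $\varepsilon<\min(\varepsilon_0,\varepsilon_1,c^{-1/a})$ for all $t\ge t_0$. Apply Proposition 3 with $U=\mathcal O_\varepsilon$, $B=B_t$, $B^\pm=B_t^\pm(\varepsilon)$ and $\delta=c\varepsilon^a$. The error is at most
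$$\frac{c\varepsilon^a}W+\frac{2E(t)}{m_0\varepsilon^\rho}.$$
Each term equals half of the right side of (2). ∎

*Proof of Theorem 2.* Given $0<\delta\le1$, take $\varepsilon$ as in the hypothesis. By monotonicity we may assume $\varepsilon<\varepsilon_1$. Since $\Gamma$ is discrete, there is a symmetric open neighbourhood $U\subset\mathcal O_\varepsilon$ of the identity such that $Ux$ and $Uy$ inject.

Apply Proposition 3 to $B_t$ and $B_t^\pm(\varepsilon)$. The function $f$ does not depend on $t$, so we may take $E\to0$ as $t\to\infty$. The upper limit of the error is therefore at most $\delta/V$, and $\delta$ is arbitrary. ∎

**Remarks.**

1. The proof uses only that the norm is monotone and homogeneous, and that the norm of an indicator depends only on the measure of the set. So both theorems hold, with the same constants, if $L^2$ is replaced by $L^p$ or weak $L^p$ for any $p>0$.

2. Taking $W=V$ bounds the *relative* error by $2c^{1-\theta}(2VE(t)/m_0)^\theta$. This holds as soon as $t\ge t_1$ and $VE(t)$ is below a constant independent of $\Gamma$. It is nontrivial for covolumes up to the order of $E(t)^{-1}$, whereas the bound $A\,E(t)^\theta$ is nontrivial only up to the order of $E(t)^{-\theta}$.

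## 3. The constant and the exponent

Theorems 1 and 2 are now proved. This section justifies the claims about the printed constant $A$ and the optimality of $\theta$.

**Proposition 4.** *Suppose that the identity component of $G$ is noncompact. Let $\mathcal O$ be a bounded symmetric open neighbourhood of the identity such that $\mathcal O^2x$ injects for some $x$. Then $V\ge2m(\mathcal O)$.*

*Proof.* Put $\Lambda=x\Gamma x^{-1}$. Injectivity gives $\mathcal O^4\cap\Lambda=\{e\}$, so the open sets $\mathcal O^2$ and $\mathcal O(\Lambda\setminus\{e\})\mathcal O$ are disjoint. They cannot cover $G$, since the bounded set $\mathcal O^2$ would then contain the identity component.

Choose $g\notin\mathcal O\Lambda\mathcal O$. Then $\mathcal Ox\Gamma$ and $g\mathcal Ox\Gamma$ are disjoint subsets of $X$, each of measure $m(\mathcal O)/V$. ∎

**Proposition 5.** *Let $1\le b<q$ be integers, write $\sigma=b/q=q^{-a}$, and let $c>q^a$. There are a noncompact group $G$, a lattice $\Gamma$ and families $\mathcal O_\varepsilon$, $B_t$ satisfying (H1)–(H3) with*
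$$\rho=m_0=\varepsilon_0=\varepsilon_1=V=m(\mathcal O_{\varepsilon_0})=1,$$
*such that $\mathcal O_{\varepsilon_0}^2$ injects and, for every $t$,*
$$\frac{|\Gamma\cap B_t|}{m(B_t)}-1=\Big(\frac{q}{1-\sigma}\,E(t)\Big)^{\theta}. \tag{4}$$

Take $q=5$, $b=4$ and $c=6^a$. Since $a(1-\theta)=\theta$, we have $A=24^\theta$, while the error (4) is $25^\theta E(t)^\theta$. So the bound with constant $A$ fails for every $t$.

Taking $q$ and $b$ to be powers of $2$ gives every rational $a\in(0,1]$. Replacing $\mathcal O_\varepsilon$ by $\mathcal O_{\varepsilon^s}$ multiplies both $a$ and $\rho$ by $s$. So under (H1)–(H3) alone, the exponent $\theta$ cannot be increased whenever $a/\rho\in(0,1]$ is rational.

*Proof.* **The group.** Let $K=\varprojlim\mathbb Z/q^n\mathbb Z$ be the $q$-adic integers with Haar probability measure, and put $K_n=q^nK$. Let $G=K\times\mathbb Z$ and $\Gamma=\{0\}\times\mathbb Z$, so that $X=K$ and $V=1$. Put
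$$\mathcal O_\varepsilon=K_n\times\{0\}\qquad\text{for }q^{-n-1}<\varepsilon\le q^{-n},\ n\ge0,$$
and $\mathcal O_\varepsilon=\mathcal O_1$ for $\varepsilon>1$. Then (H2) holds, and $\mathcal O_1^2=K\times\{0\}$ injects.

**The sets.** Let $S\subset K$ consist of the elements whose digits are all less than $b$. Then $S+K_n$ has measure $\sigma^n$, and $S$ is a compact null set. Given $t$, put
$$r=\lceil t\rceil,\qquad E(t)=\frac{1-\sigma}q\Big(\frac\sigma q\Big)^r .$$
Choose $L>r$ with $2\sigma^L\le E(t)$, and put $M=q^L$. For $k\le L$, the integers $0\le j<M$ are equally distributed modulo $q^k$. Hence
$$\text{each }z\in K\text{ lies in exactly }\sigma^kM\text{ of the sets }S+j+K_k\qquad(k\le L). \tag{5}$$

Let $Z_j=(S+j)\cup\{0\}$ if $S+j$ meets $K_r$, and let $Z_j=S+j$ otherwise. By (5), exactly $\sigma^rM$ of the sets $Z_j$ contain $0$. Define
$$B_t=\big(K\times\{-M,\dots,-1\}\big)\ \cup\bigcup_{0\le j<M}Z_j\times\{j\}.$$
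Then $m(B_t)=M$ and $|\Gamma\cap B_t|=(1+\sigma^r)M$. Since $(\sigma/q)^\theta=\sigma$, this gives (4).

**Verification of (H1).** Let $q^{-n-1}<\varepsilon\le q^{-n}$. The $Z_j$ are null, so they contain no coset of $K_n$. Hence $B_t^-(\varepsilon)=K\times\{-M,\dots,-1\}$, which has measure $M$.

The set $B_t^+(\varepsilon)$ is obtained from $B_t$ by replacing each $Z_j$ with $Z_j+K_n$. Its measure is $M(1+\int h)$, where
$$h=\frac1M\sum_{0\le j<M}\mathbf 1_{Z_j+K_n},\qquad \int h\le\sigma^n+\sigma^rq^{-n}\le(1+\sigma^r)\,\sigma^n. \tag{6}$$
Since $\sigma^n<q^a\varepsilon^a$, (H1) holds once $(1+\sigma^r)q^a\le c$. This is true for all large $t$.

**Verification of (H3).** The operators $T_{B_t}$ and $T_{B_t^-(\varepsilon)}$ vanish. Put $f_0=f-\int f$. Convolution with a constant kills $f_0$, so for every constant $C$,
$$T_{B_t^+(\varepsilon)}f=\frac{(h-C)*f_0}{1+\int h}.$$
Therefore $\|T_{B_t^+(\varepsilon)}f\|\le\|h-C\|_{L^1}\|f\|$. It remains to find $C$ with $\|h-C\|_{L^1}\le E(t)$.

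If $n>L$, take $C=0$. By (6), $\|h\|_{L^1}\le2\sigma^L\le E(t)$.

If $n\le L$, take $C=\sigma^n$. Adjoining $0$ does not affect $h$ outside $K_n$, so $h=\sigma^n$ there by (5). Also, $Z_j$ meets $K_n$ exactly when $S+j$ meets $K_{\min(n,r)}$. So $h=\sigma^{\min(n,r)}$ on $K_n$, again by (5). Thus $h=C$ if $n\le r$. If $n=r+k$ with $k\ge1$, then
$$\|h-C\|_{L^1}=\Big(\frac\sigma q\Big)^r\,\frac{1-\sigma^k}{q^k}\le\Big(\frac\sigma q\Big)^r\,\frac{k(1-\sigma)}{q^k}\le E(t),$$
because $k\le q^{k-1}$. ∎

## References

- **[DL]** N.-T. Dang and J. Li, *Equidistribution and counting of periodic flat tori*, arXiv:2202.08323.
- **[Di]** R. Di, *Effective joint equidistribution of subspaces of bounded height in rigid adelic spaces*, arXiv:2608.30608.
- **[DRS]** W. Duke, Z. Rudnick and P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. 71 (1993), 143–179.
- **[EM]** A. Eskin and C. McMullen, *Mixing, counting, and equidistribution in Lie groups*, Duke Math. J. 71 (1993), 181–209.
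- **[EMV]** M. Einsiedler, G. Margulis and A. Venkatesh, *Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces*, Invent. Math. 177 (2009), 137–212; arXiv:0708.4040.
- **[GN]** A. Gorodnik and A. Nevo, *Counting lattice points*, arXiv:0903.1515; J. Reine Angew. Math. 663 (2012), 127–176.
- **[GN1]** A. Gorodnik and A. Nevo, *The Ergodic Theory of Lattice Subgroups*, Ann. of Math. Studies 172, Princeton University Press, 2010.
- **[Go]** A. Gorodnik, *Higher-order correlations for group actions*, arXiv:1805.06994.
- **[M]** G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems*, Springer, 2004.
- **[NS]** A. Nevo and P. Sarnak, *Prime and almost prime integral points on principal homogeneous spaces*, Acta Math. 205 (2010), 361–402; arXiv:0902.0692.
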